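\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{\bf On the stable norm of perforated tori and flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the stable norm of a flat torus with finitely many holes of arbitrary shape, and we determine the vertices and flats of its unit ball. For one hole inside a fundamental parallelogram the answer is a recursion along the Farey tree, which extends Montealegre's theorem on slit tori. We then consider all compact oriented flat surfaces with conical singularities. Their unit ball has at most countably many extreme points, unless the surface is a closed translation surface. We characterize the surfaces for which it is a polytope, and show that this is the generic case.
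\end{abstract}

\section*{Introduction}

The stable norm measures the asymptotic length of homology classes. If $h$ is an integral class on a compact surface with a possibly singular metric, write $f(h)$ for the infimum of the lengths $l(\gamma)$ of the closed curves in this class. Then
$$\|h\|=\lim_{N\to\infty}\frac{f(Nh)}{N}$$
extends to a norm on real homology \cite{Fed,Mas}, whose unit ball we denote by $\Bb$.

The ball $\Bb$ is a polytope for metric graphs \cite{BB} and for some non-orientable surfaces \cite{BM}. On a smooth closed orientable surface of genus $g\ge1$ it never is, since its flats have dimension at most $g-1$ \cite{Mas}. It has been described precisely in few cases. One is the punctured hyperbolic torus, treated by McShane and Rivin \cite{MR}. Another is the flat torus with one straight slit, treated by Montealegre \cite{Mon}. For a vertical slit in the square torus he gives a formula for the norm, locates the vertices by a condition on Farey parents, and finds flats in the remaining directions. He extends the description to slits of any direction, and to slit tori joined by long cylinders.

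In this paper we first remove the restrictions on the number and on the shape of the slits. We then show that the qualitative picture, countably many extreme points joined by flats, holds in every genus and for all cone angles, with one family of exceptions.

\medskip

Let $\Lambda\subset\RR^2$ be a lattice of covolume $1$, and let $T=\RR^2/\Lambda$. Let $K_1,\dots,K_k$, with $k\ge1$, be compact connected subsets of the plane, none reduced to a point. We call the translates $K_i+\lambda$, $\lambda\in\Lambda$, the \emph{holes}. We assume that they are pairwise disjoint and that the complement $\tilde X$ of their union is connected. No regularity is required. The stable norm of the perforated torus $X=\tilde X/\Lambda$ is the norm on $H_1(T,\RR)=\RR^2$ defined as above, using only curves in $X$. For $k=1$ we have $H_1(X,\RR)=H_1(T,\RR)$, and for a slit this is the norm of \cite{Mon}. For $k\ge2$, loops around the holes are regarded as trivial.

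Put $u_\theta=(\cos\theta,\sin\theta)$. The oriented lines $\{x:\det(u_\theta,x)=p\}$ carry the Crofton measure $dp\,d\theta$.

\begin{definition}
A \emph{chord} is an oriented segment with interior in $\tilde X$ and endpoints on two different holes. For $e=(i,j,v)$ with $v\in\Lambda$, let $\mu_e$ be the Crofton measure of the chords from $K_i$ to $K_j+v$, a line being counted once for each such chord that it carries. The \emph{visibility graph} has vertices $1,\dots,k$, and an edge $e$ from $i$ to $j$, of displacement $v_e=v$, whenever $\mu_e>0$. For $h\in\RR^2$ and $c\in\RR^k$ we set
$$\tau_e(h,c)=c_j-c_i+\det(h,v).$$
A direction is \emph{free} if the lines of this direction that miss all the holes form a set of positive measure.
\end{definition}

In dimension two, $\Bb$ has a \emph{vertex} in the direction $h$ if it has several supporting lines at $h/\|h\|$. It has a \emph{flat} in this direction if $h/\|h\|$ is interior to a segment of $\partial\Bb$. Here is our main result.

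\begin{thm}\label{main}
The stable norm of $X$ is given, for all $h\in\RR^2$, by
\begin{equation}\label{formula}
\|h\|=\min_{c\in\RR^k}\ \frac14\sum_e\mu_e\,|\tau_e(h,c)|.
\end{equation}
Moreover:
\begin{enumerate}
\item $\Bb$ has a vertex in the direction $h$ if and only if the visibility graph contains a closed walk of non-zero total displacement whose edges satisfy $\tau_e(h,c)=0$ for every minimizer $c$ in \eqref{formula}. Such a direction is rational.
\item The vertices accumulate exactly at the free directions, and $\Bb$ has a flat in every direction that is neither free nor that of a vertex. In particular, $\Bb$ is a polygon if and only if no direction is free.
\end{enumerate}
\end{thm}

Expressing length by Crofton's formula is classical. It underlies the Liouville currents of flat surfaces \cite{DLR,BL} and the approximation of lengths by graph cuts \cite{BK}, and it readily gives the inequality $\ge$ in \eqref{formula}. The point is the reverse inequality, for which a short curve must be produced from an arbitrary $c$. For general Hamiltonians on perforated domains there is an inf-max formula over test functions, due to Han and Tu \cite{HT}. In \eqref{formula} only the $k-1$ differences $c_i-c_1$ remain to be optimized.

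\medskip

For one hole everything becomes explicit. Suppose that $k=1$ and that $K=K_1$ lies in the interior of a parallelogram spanned by a positive basis $(a_0,b_0)$ of $\Lambda$. The \emph{Farey pairs} are obtained from the four roots $(a_0,b_0)$, $(b_0,-a_0)$, $(-a_0,-b_0)$, $(-b_0,a_0)$ by repeatedly replacing $(a,b)$ with $(a,a+b)$ or $(a+b,b)$. Every primitive class other than $\pm a_0,\pm b_0$ is the sum of a unique Farey pair, its \emph{parents}. Put
$$w(z)=\max_{x,y\in K}\det(z,x-y),\qquad t_+=\max(t,0).$$

\begin{thm}\label{farey}
We have $\|a_0\|=|a_0|$, $\|b_0\|=|b_0|$, and for every Farey pair $(a,b)$,
\begin{equation}\label{recursion}
\|a+b\|=\|a\|+\|b\|-\int_0^{2\pi}\min\big\{\det(u_\theta,b),\ \det(a,u_\theta),\ \det(u_\theta,b-a)-w(u_\theta)\big\}_+\,d\theta.
\end{equation}
A primitive class $h$ gives a vertex of $\Bb$ if and only if $w(h)>0$ and either $h\in\{\pm a_0,\pm b_0\}$, or the parents $a,b$ of $h$ satisfy
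$$\min_{z\in[a,b]}w(z)<1.$$
There is a flat in every other direction, with one exception: if $K$ is a segment, its direction gives an extreme point with a single supporting line.
\end{thm}

Sections 1 to 3 contain the proof of Theorem \ref{main}. In section 4 we prove Theorem \ref{farey} and compare it with \cite{Mon}.

\medskip

Montealegre also asks what the unit ball can look like for singular metrics on surfaces. Sections 5 and 6 address this for all flat metrics. By a \emph{flat surface} we mean a compact connected oriented surface $S$, possibly with boundary, glued from finitely many Euclidean triangles. We assume $H_1(S,\RR)\ne0$. Let $V$ be the set of vertices of the triangles and $S^*=S\setminus(V\cup\partial S)$. The surface is a \emph{closed translation surface} if $\partial S=\emptyset$ and $S^*$ has a parallel unit vector field.

A \emph{straight measure} is a flow-invariant probability measure on the complete unit speed geodesics of $S^*$. It has an asymptotic homology class in $\Bb$ (see section 5.3), and it is \emph{minimizing} if this class has norm $1$.

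\begin{thm}\label{general}
Let $S$ be a flat surface and let $\Bb\subset H_1(S,\RR)$ be the unit ball of its stable norm.
\begin{enumerate}
\item If $S$ is a closed translation surface, $\Bb$ has uncountably many extreme points.
\item Otherwise $\Bb$ has at most countably many extreme points, and almost every point of $\partial\Bb$ is interior to a flat of maximal dimension.
\item $\Bb$ is a polytope if and only if the class of every minimizing straight measure lies in the kernel of the intersection form. For closed $S$, this means that no straight measure is minimizing.
\end{enumerate}
\end{thm}

This theorem gives no formula for the norm. On the other hand it covers all half-translation surfaces, all gluings of slit tori, and the full homology of a torus with several slits. It also shows that the generic behaviour is the opposite of the smooth one.

\begin{cor}\label{generic}
Fix a simplicial triangulation of a compact connected oriented surface. For Lebesgue almost every choice of edge lengths satisfying the triangle inequalities, the unit ball of the stable norm is a polytope.
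\end{cor}

\section{Visibility between holes}

This section collects the basic properties of chords and proves the easy half of \eqref{formula}. We write
$$\Phi(h,c)=\frac14\sum_e\mu_e|\tau_e(h,c)|.$$
It helps to give the hole $K_i+\lambda$ the \emph{label} $c_i+\det(h,\lambda)$. Then $\tau_e(h,c)$ is the difference between the labels at the two ends of a chord of type $e$.

The \emph{shadow} of a hole in the direction $\theta$ is its image under $\det(u_\theta,\cdot)$, which is a compact interval. In a rational direction the shadows form a locally finite family. So a rational direction is free exactly when $\tilde X$ contains a strip of that direction.

\begin{lemma}\label{block}
\begin{enumerate}
\item If the direction $\theta$ is irrational and the shadow of $K_i$ is not a point, every half-line of direction $\theta$ meets infinitely many translates of $K_i$ that have points strictly on both sides of it. Hence an irrational direction is free only if all the holes are segments parallel to it.
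\item If $\theta$ is not free, the segments in $\tilde X$ whose direction is close enough to $\theta$, and different from $\theta$, have bounded length.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=\det(u_\theta,\cdot)$. For the first item, choose a disc $D$ such that $p(D)$ is interior to $p(K_i)$. The half-line is dense in $T$, so it enters infinitely many translates of $D$. The corresponding translates of $K_i$, apart from finitely many, are as required.

For the second item, suppose there are such segments $\sigma_n$ whose lengths tend to infinity and whose directions tend to $\theta$. We may assume that their midpoints converge to a point $x$. Let $t=p(x)$. After extracting, and by symmetry, the forward half of each $\sigma_n$ lies in $\{p>t\}$, except possibly for the midpoint.

There is a hole $H$, lying entirely ahead of $x$, whose shadow contains an interval $[t,t+\varepsilon]$. In the irrational case this follows from the first item. In the rational case it holds because the locally finite family of shadows covers $\RR$, and because we may translate $H$ in the direction $\theta$. For large $n$, the hole $H$ lies alongside the forward half of $\sigma_n$ and has points on both sides of it. Being connected, it meets $\sigma_n$, a contradiction.
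\end{proof}

\begin{lemma}\label{finite}
We have $\sum_e\mu_e(1+|v_e|)<\infty$, and the visibility graph is connected. Consequently $\Psi(h)=\min_c\Phi(h,c)$ exists and is a seminorm, and the minimizers with $c_1=0$ stay bounded when $h$ does.
\end{lemma}

\begin{proof}
The chords of a given direction, taken modulo $\Lambda$, have disjoint interiors in $T$. By Fubini's theorem, the integral of the length over all chords modulo $\Lambda$ is at most $2\pi$. A chord of type $e$ has length at least a fixed positive multiple of $1+|v_e|$, so the series converges.

Almost every line meets translates of all the $K_i$, by Lemma \ref{block}, and carries only chords with $\mu_e>0$. So the graph is connected. It follows that $\max_i|c_i-c_1|\le C(\Phi(h,c)+|h|)$, which gives the last assertions.
\end{proof}

\begin{prop}\label{lower}
For all $h\in\Lambda$ we have $f(h)\ge\Psi(h)$.
\end{prop}

\begin{proof}
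Since $X$ is open, it suffices to consider a polygonal closed curve $\gamma\subset X$ of class $h$. Let $\tilde\gamma$ be its full preimage in the plane. There is a locally constant function $\psi$ on $\RR^2\setminus\tilde\gamma$ that increases by $1$ each time $\tilde\gamma$ is crossed from right to left. Counting algebraic intersections gives $\psi(x+\lambda)=\psi(x)+\det(h,\lambda)$.

Let $c_i$ be the value of $\psi$ on $K_i$. A generic chord of type $e$ crosses $\tilde\gamma$ at least $|\tau_e(h,c)|$ times. Integrating over the chords modulo $\Lambda$, we get
$$4\Phi(h,c)\le\int_0^{2\pi}\int_\gamma|\det(u_\theta,\dot\gamma)|\,d\theta=4\,l(\gamma).\qedhere$$
\end{proof}

\section{Constructing short curves}

We now start from a primitive class $h$ and any $c\in\RR^k$, and look for a curve of class $h$ whose length is at most about $\Phi(h,c)$. We colour the holes red or blue according to the size of their labels. A curve separating the two colours may be too long, so our curve must be allowed to leave some holes on the wrong side. We find it by a discrete form of Perron's method.

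\subsection{Crossing finitely many lines}

In this subsection the holes are connected finite unions of closed squares, and their complement need not be connected. Suppose they are coloured red and blue, invariantly under translation by $h$. Suppose also that, for some $R>0$, every hole meeting $\{\det(h,\cdot)\ge R\}$ is red and every hole meeting $\{\det(h,\cdot)\le-R\}$ is blue. For a line $L$ of irrational direction, let $N(L)$ be the number of changes of colour in the sequence of holes met by $L$.

\begin{lemma}\label{perron}
Let $L_1,\dots,L_n$ be lines of distinct irrational directions that miss the corners of the squares, and let $\Ll$ be the family of their translates by $\ZZ h$. There is a path from some point $x$ to $x+h$ that avoids the holes, lies in $\{|\det(h,\cdot)|\le R\}$, and crosses the lines of $\Ll$ at most $\sum_iN(L_i)$ times.
\end{lemma}

\begin{proof}
Merge the half-plane $\{\det(h,\cdot)\ge R\}$ and the holes meeting it into one red hole, the \emph{top}. Define the blue \emph{bottom} in the same way. By Lemma \ref{block}, this does not change the numbers $N(L_i)$.

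Consider the graph whose nodes are the holes met by $\Ll$ and the intersection points of lines of $\Ll$ outside the holes. Its edges are the segments of these lines between consecutive nodes. Each line is a finite walk from the bottom to the top, so the graph is connected. If $U$ is a set of nodes, a \emph{run} of $U$ is a maximal sequence of consecutive nodes of $U$ along one of these walks. Call $U$ \emph{admissible} if it is connected, contains the top but not the bottom, and each of its runs contains a red hole.

The top alone is admissible, and any union of admissible sets is admissible. So there is a largest admissible set $U$. It is invariant under translation by $h$.

\medskip
\emph{Claim: every run of the complement of $U$ contains a blue hole.}
\medskip

Suppose that a run $s$ of the complement, on a line $L_0$, contains none. It contains neither the bottom nor the top, so it is preceded and followed on $L_0$ by nodes of $U$. Let $W$ be the component of the bottom in the graph with $U\cup s$ removed, and let $U'$ be the complement of $W$. Then $U'$ is connected and strictly contains $U$. We obtain a contradiction by showing that $U'$ is admissible.

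Suppose that a run of $U'$, on a line $L$, contains no red hole. It contains no node of $U$, since it would then contain a whole run of $U$. It is preceded and followed by nodes of $W$. Hence its first and last nodes belong to $U\cup s$, and so to $s$. The holes in $s$ are red, so these two nodes are intersection points lying on $L_0$. If $L=L_0$, the run contains $s$ and its neighbours in $U$, which is excluded. Therefore $L\ne L_0$, and the run consists of the single point $y=L\cap L_0$.

Close up $s$ by a path in $U$, and close up the two edges of $L$ at $y$ by a path in $W$. The holes are path connected, so this gives two closed curves in the plane. They meet only at $y$, where they cross transversally once. This is impossible, and the claim follows.

\medskip
Along each line the runs of $U$ and of its complement alternate. The former contain red holes and the latter blue ones. So $L_i$ has at most $N(L_i)$ edges with exactly one end in $U$.

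In the cylinder $\RR^2/\ZZ h$, take a thin regular neighbourhood of the union of the nodes of $U$ and of the edges between them. Its boundary avoids the holes. It crosses once each edge with exactly one end in $U$, and it meets no other edge. One of its components separates the top from the bottom, and a lift of this component is the required path.
\end{proof}

\subsection{Proof of the formula}

\begin{prop}\label{upper}
For every primitive $h\in\Lambda$ and every $c\in\RR^k$, we have $f(h)\le\Phi(h,c)$.
\end{prop}

\begin{proof}
Let $K_i^m$ be the union of the closed dyadic squares of side $2^{-m}$ that meet $K_i$. These are connected neighbourhoods of $K_i$ decreasing to $K_i$. Their translates are pairwise disjoint for $m\ge m_0$. Let $\Phi_m$ be the function $\Phi$ of these thickened holes. We first show that $f(h)\le\Phi_m(h,c)$.

For $t\in[0,1]$, colour a thickened hole red if its label exceeds $t$, and blue otherwise. Let $N_t(L)$ count the changes of colour along $L$. The group $\Lambda/\ZZ h$ shifts the labels by each integer exactly once. Hence
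$$\int_0^1\int N_t(L)\,dL\,dt=4\Phi_m(h,c),$$
where $L$ ranges over the oriented lines modulo $\ZZ h$. Fix $t$ such that $\int N_t\,dL\le4\Phi_m(h,c)$, and fix $R$ as in section 2.1.

The oriented lines modulo $\ZZ h$ have total measure $4|h|$. Choose $L_1,L_2,\dots$ independently according to the normalized measure. At stage $n$, give weight $|h|/n$ to each line $L_i+jh$ with $i\le n$ and $j\in\ZZ$. Fix $\delta>0$ smaller than the distance from each $K_i$ to the complement of $K_i^m$. By the law of large numbers, almost surely as $n\to\infty$:
\begin{itemize}
\item $\frac{|h|}{n}\sum_{i\le n}N_t(L_i)\le\Phi_m(h,c)+o(1)$;
\item the total weight of the lines strictly separating $x$ from $y$ is $\delta+o(1)$, uniformly for $x,y$ in $\{|\det(h,\cdot)|\le R\}$ with $|x-y|=\delta$.
\end{itemize}
For a fixed pair $x,y$, the second statement is Crofton's formula. To get uniformity, cover a fundamental domain of the strip by finitely many discs of small radius $r$, and note that the weight of the lines meeting such a disc tends to $\pi r$.

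Take the path given by Lemma \ref{perron}. Starting from its origin, mark successively the first point at distance $\delta$ from the previous mark. If this makes $q$ steps, then $q(\delta-o(1))\le\Phi_m(h,c)+o(1)$. The polygon through the marks and the end of the path avoids the original holes, and has length at most $(q+1)\delta$. Letting $n\to\infty$ and then $\delta\to0$ gives $f(h)\le\Phi_m(h,c)$.

It remains to show that $\Phi_m(h,c)\to\Phi(h,c)$. The labels define a Lipschitz function $\psi$ on the union of the holes $K_i^{m_0}+\lambda$. For $x\in\tilde X$, let $x^\pm$ be the first points where the half-lines $x\pm\RR_+u_\theta$ meet a hole. They exist for almost every $\theta$, by Lemma \ref{block}. Put
$$g(x,\theta)=\frac{|\psi(x^+)-\psi(x^-)|}{|x^+-x^-|},$$
and $g=0$ when $x$ lies in a hole. By Fubini's theorem, $4\Phi(h,c)=\int_0^{2\pi}\int_Tg$. Define $x_m^\pm$ and $g_m$ in the same way for the thickened holes. By compactness $x_m^\pm\to x^\pm$, so $g_m\to g$ almost everywhere. The $g_m$ are bounded by the Lipschitz constant of $\psi$, and dominated convergence concludes the proof.
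\end{proof}

For primitive $h$ and $N\ge1$, Propositions \ref{lower} and \ref{upper} give
$$N\Psi(h)\le f(Nh)\le Nf(h)\le N\Psi(h).$$
Thus $f=\|\cdot\|=\Psi$ on $\Lambda$, and \eqref{formula} follows by homogeneity and continuity.

\section{Vertices and flats}

We now read the shape of $\Bb$ from the formula. Call an edge $e$ \emph{level} for $h$ if $\tau_e(h,c)=0$ for every minimizer $c$. The reverse of a level edge is level. Along a closed walk of displacement $v$ we have, for all $y\in\RR^2$ and $d\in\RR^k$,
\begin{equation}\label{walk}
\sum\tau_e(y,d)=\det(y,v).
\end{equation}

\begin{prop}\label{vertex}
$\Bb$ has a vertex in the direction $h$ if and only if some closed walk of level edges has displacement $v\ne0$. In that case $h$ is parallel to $v$.
\end{prop}

\begin{proof}
Let $Z$ be the set of level edges. The minimizers form a convex set and there are countably many edges, so some minimizer $c$ satisfies $\tau_e(h,c)\ne0$ for all $e\notin Z$. Define a linear form and a seminorm by
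$$A(y,d)=\frac14\sum_{e\notin Z}\mu_e\operatorname{sgn}(\tau_e(h,c))\,\tau_e(y,d),\qquad Q(y,d)=\frac14\sum_{e\in Z}\mu_e|\tau_e(y,d)|.$$
For $t\ge0$ we have
\begin{equation}\label{expand}
\Phi(h+ty,c+td)\ge\|h\|+tA(y,d)+tQ(y,d).
\end{equation}
By Lemma \ref{finite} and dominated convergence, the two sides differ by $o(t)$ as $t\to0$.

Suppose that every closed walk in $Z$ has zero displacement. By \eqref{walk}, for each $y$ we can choose $d$ with $Q(y,d)=0$. Then $\|h\pm ty\|\le\|h\|\pm tA(y,d)+o(t)$. So the norm is differentiable at $h$, and there is no vertex.

Suppose now that a closed walk in $Z$ has displacement $v\ne0$. By \eqref{walk} we have $\det(h,v)=0$, so after scaling $h\in\Lambda$. The numbers $\tau_e(h,c)$ then lie in finitely many cosets of $\ZZ$, and the non-zero ones are bounded away from $0$. Hence \eqref{expand} is an equality when $y=0$ and $t$ is small.

It follows that $A(0,d)+Q(0,d)\ge0$ for all $d$. If equality holds, $c+td$ is a minimizer for small $t$, so $Q(0,d)=0$. In particular $A(0,\cdot)$ vanishes on the kernel of $Q(0,\cdot)$. By compactness modulo this kernel, there is $\varepsilon\in(0,1)$ such that $A(0,d)\ge-(1-\varepsilon)Q(0,d)$ for all $d$.

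For any $y$ and $d^\pm$, inequality \eqref{expand} now gives
\begin{align*}
\Phi(h+y,c+d^+)+\Phi(h-y,c+d^-)-2\|h\|&\ge A(0,d^++d^-)+Q(y,d^+)+Q(-y,d^-)\\
&\ge\varepsilon\big(Q(y,d^+)+Q(-y,d^-)\big).
\end{align*}
By \eqref{walk}, this is at least $\varepsilon'|\det(y,v)|$ for a constant $\varepsilon'>0$. Minimizing over $d^\pm$ gives $\|h+y\|+\|h-y\|-2\|h\|\ge\varepsilon'|\det(y,v)|$. So the norm is not differentiable at $h$.
\end{proof}

\begin{prop}\label{polygonal}
$\partial\Bb$ is polygonal near the direction $h$ if and only if this direction is not free.
\end{prop}

\begin{proof}
Suppose that it is not free. By Lemma \ref{block}, all but finitely many of the vectors $v_e$ make an angle with the line $\RR h$ that is bounded below. Let $D$ be a small polygon around $h$. By Lemma \ref{finite}, some cube $E\subset\RR^k$ contains a minimizer for every point of $D$. On $D\times E$, all but finitely many of the $\tau_e$ have constant sign. So $\Phi$ is convex and piecewise linear there, and its minimum over $E$ is piecewise linear on $D$.

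Suppose that the direction is free and irrational. A line of this direction in $X$ returns arbitrarily close to its starting point, so $\|h\|=|h|$. Since $\Bb$ is contained in the Euclidean unit disc, $h/|h|$ is an extreme point. It is not a vertex, by Proposition \ref{vertex}. So $\partial\Bb$ is not polygonal near it.

Finally, suppose that $h\in\Lambda$ has a free direction. Then $X$ contains a closed flat cylinder of this direction, and $\|h\|=|h|$. Let $h'\in\Lambda$ not be parallel to $h$, and take a curve of class $h'$ and of length at most $\|h'\|+\eta$, with $\eta\le1$. It contains an arc crossing the cylinder, which we may straighten. The length of this arc is bounded, so its angle with the core of the cylinder is bounded below. Add the core curve of class $h$ and resolve the crossing. This saves an amount of length that does not depend on $\eta$, so $\|h+h'\|<\|h\|+\|h'\|$. Hence no segment of $\partial\Bb$ contains $h/\|h\|$.
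\end{proof}

Every extreme point is therefore a vertex or has a free direction, so the extreme points form a countable compact set. Its isolated points are dense in it, and they are vertices. By Proposition \ref{polygonal}, its non-isolated points are exactly those of free direction. This completes the proof of Theorem \ref{main}.

\section{One hole and the Farey tree}

We turn to the setting of Theorem \ref{farey}. Let $\omega_v(\theta)$ be the measure $dp$ of the chords of direction $\theta$ from $K$ to $K+v$, and let $\mu_v=\int_0^{2\pi}\omega_v\,d\theta$. Formula \eqref{formula} becomes
\begin{equation}\label{one}
\|h\|=\frac14\sum_{v\ne0}\mu_v|\det(h,v)|,
\end{equation}
and the vertices are the directions of the $v$ with $\mu_v>0$. We only have to compute these weights.

Fix an irrational direction $\theta$ with $W=w(u_\theta)>0$. For a Farey pair $(a,b)$, write
$$u_\theta=\alpha a+\beta b,\qquad\alpha=\det(u_\theta,b),\qquad\beta=\det(a,u_\theta).$$
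The pairs with $\alpha,\beta>0$ form a branch of the Farey tree. Along it, $(\alpha,\beta)$ follows the subtractive Euclidean algorithm, so each step replaces $\alpha+\beta$ with $\max(\alpha,\beta)$. This sum tends to $0$. At the root it is the width of the parallelogram, which exceeds $W$. So exactly one pair of the branch satisfies
$$\max(\alpha,\beta)\le W<\alpha+\beta.$$
We call it the \emph{final pair} of $\theta$. The next lemma is a form of the three gap theorem \cite{Sla}.

\begin{lemma}\label{gaps}
If $(a,b)$ is the final pair of $\theta$, then
$$\omega_a=W-\beta,\qquad\omega_b=W-\alpha,\qquad\omega_{a+b}=\alpha+\beta-W,$$
and the other $\omega_v$ vanish. In particular $\sum_v\omega_v\,v=u_\theta$.
\end{lemma}

\begin{proof}
Parametrize the lines of direction $\theta$ that meet $K$ by their position $t\in[0,W]$ in its shadow. For $v=ra+sb$, the line $t$ meets $K+v$ if and only if $t+r\beta-s\alpha\in[0,W]$.

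After leaving the parallelogram containing $K$, the line visits translates of it by vectors $v$ in the cone of the root pair. These vectors increase for the partial order defined by this cone. If $K+v$ is met, $r$ and $s$ cannot have opposite signs, because $\alpha+\beta>W$. So $r,s\ge0$.

A positive multiple of $a$ is met if and only if $t\le W-\beta$, and then $a$ itself is met. A positive multiple of $b$ is met if and only if $t\ge\alpha$, and then $b$ is met. These two ranges are disjoint, and between them $a+b$ is met. Finally, every $v$ with $r,s\ge1$ is at least $a+b$ in the partial order. So the first hole met is $K+a$, $K+b$ or $K+a+b$ in the three respective ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{farey}]
The sides of the parallelogram avoid the holes, which gives $\|a_0\|$ and $\|b_0\|$. Let $(a,b)$ be a Farey pair. Since $\mu_{-v}=\mu_v$, formula \eqref{one} yields
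$$\|a\|+\|b\|-\|a+b\|=\int_0^{2\pi}\sum_{r,s\ge1}\min(r,s)\,\omega_{ra+sb}(\theta)\,d\theta.$$
The cones of two Farey pairs are nested or have disjoint interiors. So the sum vanishes unless the final pair is $(a,b)$ or a descendant of it, that is, unless $\alpha,\beta>0$ and $\alpha+\beta>W$. There are then two cases.
\begin{itemize}
\item If $\max(\alpha,\beta)\le W$, the sum equals $\alpha+\beta-W$, which is at most $\min(\alpha,\beta)$.
\item If $\max(\alpha,\beta)>W$, the three vectors of Lemma \ref{gaps} lie in a cone on which $\min(r,s)$ is linear. Since $\sum\omega_vv=u_\theta$, the sum equals $\min(\alpha,\beta)$, which is less than $\alpha+\beta-W$.
\end{itemize}
This proves \eqref{recursion}.

For $h=a+b$, we claim that
\begin{equation}\label{weight}
\omega_h(\theta)=\min\{\alpha+\beta-W,\ W-|\alpha-\beta|\}_+.
\end{equation}
This is clear except in the second case above. There, assume for instance $\alpha>\beta$. The pairs of the branch having $h$ as a member are the $(a+nh,h)$, with coordinates $(\alpha-\beta,\beta-n(\alpha-\beta))$, for as long as the second coordinate is positive. In the last of them the larger coordinate is $\alpha-\beta$. So one of them is final if and only if $\alpha-\beta\le W$, and then $\omega_h=W-(\alpha-\beta)$. This proves \eqref{weight}.

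Put $z_t=ta+(1-t)b$. By \eqref{weight}, homogeneity and continuity, $h$ gives a vertex if and only if
\begin{equation}\label{test}
|2t-1|<w(z_t)<1\quad\text{for some }t\in(0,1).
\end{equation}
If $w(h)=0$, then $K$ is a segment with vector $\rho h$, $0<\rho<1$. In that case $w(z_t)=\rho|2t-1|$, and \eqref{test} fails. It also fails if $w\ge1$ on $[a,b]$.

Otherwise $w(z_{1/2})>0$, and $w(z_{t_0})<1$ for some $t_0\in(0,1)$. If $t_0$ does not satisfy \eqref{test}, move $t$ from $t_0$ to $1/2$ and consider the last value at which $w(z_t)=|2t-1|$. Just after this value, \eqref{test} holds.

For the root vectors, let $\theta$ be close to the direction of $a_0$. If $w(a_0)>0$, then $a_0$ belongs to the final pair and $\omega_{a_0}=W-|\det(u_\theta,a_0)|>0$. If $w(a_0)=0$, then $K$ and $K+a_0$ are collinear segments and $\mu_{a_0}=0$. The same holds for $b_0$.

By Theorem \ref{main}, it remains to find the free directions that give no vertex. A primitive class $h$ has a free direction exactly when $w(h)<1$. The midpoint $h/2$ of its parents then satisfies $w<1$, so $h$ gives a vertex unless $w(h)=0$. With Lemma \ref{block}, this leaves only the direction of $K$ when $K$ is a segment. That direction is indeed free.
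\end{proof}

\noindent{\bf Remarks.} The norm in Theorem \ref{farey} depends on $K$ only through $w$. For instance, it does not distinguish a disc of diameter $D$ from any other convex set of constant width $D$. For these holes, $a+b$ gives a vertex exactly when $[a,b]$ meets the open disc of radius $1/D$ centred at $0$.

Every slit satisfies the hypothesis of Theorem \ref{farey}. Indeed, if $s$ is its vector, there is a basis with $|\det(a_0,s)|<1$ and $|\det(b_0,s)|<1$. It is given by the Euclidean algorithm if the direction of $s$ is irrational, and by taking $b_0$ parallel to $s$ otherwise. So \eqref{recursion} computes the norm for slits of all directions.

For a vertical slit of length $\rho$ in the square torus, $w(x,y)=\rho|x|$. The vertex condition becomes $\rho\min(q,q')<1$, where $q,q'$ are the denominators of the Farey parents of the slope. This is Montealegre's criterion, apart from two borderline cases that the arXiv version of \cite{Mon} counts as vertices. The first is the direction of the slit. The second is $\rho\min(q,q')=1$, where there is a flat. For example, when $\rho=1/2$ the length formulas of \cite{Mon} themselves give
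$$\|(5,3)\|=\tfrac52+\tfrac32\sqrt5=\|(2,1)\|+\|(3,2)\|.$$

\section{Long minimizing curves on flat surfaces}

From now on $S$ is a flat surface. No global notion of direction is available on $S$, but we will see that long minimizing curves arrange themselves into finitely many families of parallel segments. Constants denoted $C$ depend only on $S$.

\subsection{Reduction to simple curves}

A \emph{saddle connection} is a straight segment between points of $V$ with no point of $V$ in its interior. A short straight segment near a vertex subtends an angle less than $\pi$ there, so it crosses a bounded number of edges. Hence a straight segment of length $l$ crosses at most $C(l+1)$ edges. In particular, there are finitely many saddle connections of bounded length.

An integral cycle is \emph{minimizing} if its length equals the norm of its class. Let $\Gg$ be the countable set of minimizing simple closed curves made of saddle connections. Each of them consists of at most $\#V$ saddle connections.

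\begin{lemma}\label{hull}
Every integral class has a minimizing cycle that is a sum of curves of $\Gg$. Hence $\Bb$ is the closed convex hull of the points $[\gamma]/l(\gamma)$, $\gamma\in\Gg$.
\end{lemma}

\begin{proof}
A closed curve can be tightened in its free homotopy class, and then slid sideways until it meets $V$. So the least length $f_0(h)$ of an integral cycle of class $h$ is attained by a sum of saddle connections.

We have $f_0(Nh)=Nf_0(h)$ by a standard argument \cite{Fed,Thu}. After an arbitrarily small increase in length, a cycle of class $Nh$ becomes an embedded multicurve in the interior of $S$. This multicurve is a regular fibre of a map $S\to\RR/\ZZ$ that is constant on $\partial S$. The relative cohomology class of the map is divisible by $N$, so the map lifts to the $N$-fold cover of the circle. This splits the multicurve into $N$ cycles of class $h$. Joining the components of a cycle shows that $f_0(Nh)\le f(Nh)\le Nf_0(h)+O(1)$. Therefore $f_0(h)=\|h\|$.

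A minimizing sum of saddle connections splits into closed curves that visit each vertex at most once, and each of these is minimizing. They are simple, since a transverse crossing, or a saddle connection used in both directions, would allow a shortening.
\end{proof}

\subsection{Streets and bands}

Let $\gamma\in\Gg$. A \emph{crossing segment} is a piece of $\gamma$ joining interior points of two sides of a triangle. The crossing segments that cut off a given corner are linearly ordered, and two consecutive ones bound a quadrilateral. Glue these quadrilaterals whenever they share a side lying on an edge of the triangulation. Following Erickson and Nayyeri \cite{EN}, we call the resulting strips \emph{streets}. Each street has two straight \emph{banks} contained in $\gamma$. No street closes up, because $\gamma$ is connected and meets $V$.

At most two pieces of $\gamma$ end at a given vertex. So on a side of a triangle, all but at most three of the intervals between consecutive crossing points belong to a quadrilateral of that triangle. Hence there are at most $C$ streets.

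\begin{lemma}\label{street}
Consider a street made of $r$ quadrilaterals, with $r$ large enough. Then $\gamma$ runs along its two banks in the same direction. Once the street is unfolded, the angle between the banks is at most $C/r^2$, and each bank is within $C/r$ of the line carrying the other.
\end{lemma}

\begin{proof}
The street unfolds to a convex quadrilateral of area at most that of $S$. Its ends have length at most $C$, and its banks have length at least $r/C$. It contains the triangle spanned by one bank and any point of the other, which gives the bound on the distance. Dividing by the length of a bank bounds the sine of the angle by $C/r^2$. The angle is acute because the ends are short.

Suppose that $\gamma$ runs along the banks in opposite directions. The street then lies on the same side of $\gamma$ along both, so the banks do not overlap. Subtracting the oriented boundary of the street from $\gamma$ replaces the two banks with the two ends. For large $r$ this gives a shorter homologous cycle, a contradiction.
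\end{proof}

A \emph{band} is the family of oriented segments cut on a triangle by a closed interval of parallel oriented lines. It is \emph{degenerate} if the interval is a point.

\begin{prop}\label{bands}
Every sequence in $\Gg$ has a subsequence $(\gamma_n)$ with the following property. There are finitely many bands, with disjoint interiors, that contain all the limits of crossing segments of the $\gamma_n$ with their orientations.
\end{prop}

\begin{proof}
After extracting, the number of streets is constant, and for each street $r$ is either constant or tends to infinity. Call the street short or long accordingly. In each corner, cut the ordered family of crossing segments at the quadrilaterals of short streets. This gives a bounded number of \emph{packets}.

By Lemma \ref{street}, a long street contributes at most $r\cdot C/r^2$ to the total variation of the oriented direction within a packet. So this variation tends to $0$. The distance between consecutive lines of a packet also tends to $0$. After extracting again, the lines of each packet therefore converge to a closed interval of parallel oriented lines. Different packets span disjoint regions, so the limiting bands have disjoint interiors.
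\end{proof}

Take finitely many non-degenerate bands with disjoint interiors, and parametrize their segments by signed transverse distance. The \emph{continuation map} sends a segment to its straight continuation in the next triangle, when this continuation belongs to one of the bands. It is injective, it is defined on finitely many intervals, and it is a translation on each. So it extends to an interval exchange.

We use two classical facts about interval exchanges \cite[\S14.5]{KH}. First, up to finitely many points, the domain splits into finitely many invariant finite unions of intervals, each of which is either periodic or minimal. Here minimal means that every infinite half-orbit is dense. Second, there are only finitely many non-atomic ergodic invariant probability measures.

\begin{definition}
A \emph{minimal domain} is a finite union of non-degenerate bands with disjoint interiors whose continuation map is, up to finitely many points, a minimal interval exchange. Its finitely many non-atomic ergodic measures define straight measures, which we call the \emph{measures of the domain}.
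\end{definition}

\begin{lemma}\label{countable}
If $S$ is not a closed translation surface, it has at most countably many minimal domains.
\end{lemma}

\begin{proof}
Take a minimal domain, and merge adjacent bands that have the same oriented direction. Call the two extreme segments of a band its \emph{borders}. Suppose that all borders are points. Then each band fills a triangle and is transverse to its three sides. By invariance and connectedness, every triangle is filled, there is no boundary, and the directions match across the edges. So $S$ is a closed translation surface, which is excluded.

Hence some border $\sigma$ has positive length. We claim that it lies on a saddle connection. This is clear if $\sigma$ is an edge. Otherwise, the nearby parallel segments belong to the domain on one side of $\sigma$ and not on the other. By invariance the same holds for the continuations of $\sigma$ in both directions, so these are borders too. There are finitely many borders. They cannot form a closed line, because the neighbouring orbits would be periodic. They cannot stop inside a boundary edge, because the neighbouring orbits continue. So they end in $V$ in both directions, which proves the claim.

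There are countably many choices for $\sigma$ together with a side. Two domains with the same choice share a non-degenerate band. They then share a dense orbit, so they coincide.
\end{proof}

\subsection{Limit measures}

We use asymptotic cycles and minimizing measures in the manner of Schwartzman \cite{Sch} and Mather \cite{Mat}. The $1$-Lipschitz paths $\lambda:\RR\to S$ form a compact metrizable space, on which $\RR$ acts by shifting time. Every cohomology class is represented by a closed form $\eta$ that is constant on each triangle. For an invariant probability measure $\nu$, we define $[\nu]\in H_1(S,\RR)$ by
$$\langle\eta,[\nu]\rangle=\int\Big(\int_{\lambda|[0,1]}\eta\Big)\,d\nu(\lambda).$$
This class is weakly continuous in $\nu$. Closing up $\lambda|[0,t]$ by a path of bounded length and letting $t\to\infty$ shows that $[\nu]\in\Bb$. A closed curve $\gamma$, run at unit speed, defines a measure $\nu_\gamma$ of class $[\gamma]/l(\gamma)$.

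\begin{prop}\label{limit}
Let $\gamma_n\in\Gg$ with $l(\gamma_n)\to\infty$. Along a subsequence, $\nu_{\gamma_n}$ converges to a measure of which almost every ergodic component $\nu$ satisfies one of the following:
\begin{itemize}
\item $[\nu]=[\alpha]/l(\alpha)$ for a closed geodesic $\alpha$ of $S^*$;
\item $\nu$ is a measure of a minimal domain.
\end{itemize}
In both cases $[\nu]$ is not in the kernel of the intersection form, and $S^*$ contains a closed curve with trivial rotational holonomy that is non-zero in $H_1(S,\RR)$.
\end{prop}

\begin{proof}
Extract so that the measures converge and Proposition \ref{bands} applies. The proportion of $\gamma_n$ within time $\sqrt{l(\gamma_n)}$ of a visit to $V$ tends to $0$. So every path in the support of the limit measure is a locally uniform limit of straight subarcs $\sigma_n\subset S^*$ of the $\gamma_n$. Almost every ergodic component $\nu$ is carried by such paths. Let $\lambda$ be a typical path for $\nu$. On a compact time interval, infinitely many $\sigma_n$ cross the same sequence of triangles. In the unfolding of these triangles $\lambda$ is straight, and its pieces lie in the bands.

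\medskip
\emph{If $\lambda$ meets $V$, it is periodic.} The arc $\sigma_n$ passes each vertex met by $\lambda$ on the left or on the right, and $\lambda$ makes an angle $\pi$ on that side. Two distinct lines cross at most once, so the side changes at most once; compare \cite{BL}. Suppose that $\lambda$ has a passage without an angle $\pi$ on the left, and another without an angle $\pi$ on the right. By recurrence both kinds occur infinitely often, which forces two changes of side. So $\lambda$ always makes an angle $\pi$ on the same side.

It follows that $\lambda$ is determined by the way it leaves any one vertex. There are finitely many such ways, since there are finitely many bands. As $\lambda$ meets $V$ infinitely often, it is periodic.

\medskip
\emph{Suppose that $\lambda$ is periodic.} The arcs $\sigma_n$ stay on one side of $\lambda$ for arbitrarily many periods. On that side $\lambda$ bounds an immersed open flat cylinder in $S^*$. Let $\alpha$ be a primitive closed geodesic of this cylinder. Then $[\nu]=[\alpha]/l(\alpha)$, and $\alpha$ has trivial holonomy.

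The angle of $\sigma_n$ with the direction of the cylinder tends to $0$. It is not zero, because $\gamma_n$ meets $V$. So the straight extension of $\sigma_n$, which is part of $\gamma_n$, crosses $\alpha$ at this small angle. A self-crossing of $\alpha$ would then produce one of $\gamma_n$. Hence $\alpha$ is simple, and it is the core of an embedded closed flat cylinder in $S^*$.

The curve $\gamma_n$ meets this last cylinder in disjoint straight segments that cross it. One of them is very long, so all are. If they did not all cross in the same direction, two adjacent ones would have opposite directions, and we could shorten $\gamma_n$ as in Lemma \ref{street}. So $[\gamma_n]\cdot[\alpha]\ne0$ for large $n$ in our subsequence.

\medskip
\emph{Suppose that $\lambda$ is not periodic.} Then it is a complete geodesic of $S^*$. By recurrence it uses none of the finitely many borders of the bands, since using one twice would make it periodic. So its successive segments form an orbit of the continuation map of the non-degenerate bands. The number of segments per unit time is bounded, so $\nu$ induces a finite ergodic measure for this map, without atoms.

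Extend the map to an interval exchange. The measure is carried by one minimal component, in which the orbit of $\lambda$ is dense. So on this component the extension agrees with the continuation map, up to finitely many points. The component is therefore a minimal domain, and $\nu$ is one of its measures.

Finally, choose an interval of an edge from which segments of one band of the domain start. Follow an orbit from this interval until it returns to it, and close it up with a subinterval $I$. The resulting curve $\delta$ has trivial holonomy, since the direction of the bands is parallel along it. A typical path meets $\delta$ only in $I$. It does so with positive frequency, and always in the same direction because the bands have disjoint interiors. Hence $[\nu]\cdot[\delta]\ne0$.
\end{proof}

\section{Stable norm of general flat surfaces}

We now have what we need to describe the unit ball.

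\begin{proof}[Proof of Theorem \ref{general}]
\emph{Item 1.} Integrating the two parallel coordinate forms gives a linear map $H_1(S,\RR)\to\RR^2$ that sends $\Bb$ into the unit disc. It sends $\Bb$ onto the disc, because there are arbitrarily long straight segments in every direction. The preimage in $\Bb$ of each point of the circle is a face, so it contains an extreme point.

\medskip
\emph{Item 2.} Let $\xi$ be an extreme point. By Lemma \ref{hull}, it is a limit of points $[\gamma_n]/l(\gamma_n)$ with $\gamma_n\in\Gg$. If a subsequence has bounded length, $\xi$ is one of these points. Otherwise $\xi$ is the class of the limit measure of Proposition \ref{limit}. It is then the average of the classes of the ergodic components, which lie in $\Bb$. Since $\xi$ is extreme, almost all these classes equal $\xi$. So $\xi$ has a rational direction, or is the class of a measure of a minimal domain. By Lemma \ref{countable}, there are countably many possibilities.

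By Carath\'eodory's theorem, every point of $\partial\Bb$ lies in the relative interior of a simplex contained in $\partial\Bb$ whose vertices are extreme. There are countably many such simplices, and those of non-maximal dimension have measure zero in $\partial\Bb$.

\medskip
\emph{Item 3.} If $\Bb$ is not a polytope, then $\Gg$ is infinite and Proposition \ref{limit} applies. The class of the limit measure has norm $1$, and hence so does the class of almost every ergodic component. This gives a minimizing straight measure whose class is outside the kernel.

Conversely, suppose that $\nu$ is such a measure and that $\Bb$ is a polytope. Passing to a component, we may assume that $\nu$ is ergodic. The class $\xi=[\nu]$ lies in a face of maximal dimension. The cone over this face has non-empty interior, so it contains an integral class $h$ with $\xi\cdot h\ne0$. Let $\delta$ be a minimizing cycle for $h$ made of saddle connections.

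A typical geodesic $\lambda$ for $\nu$ crosses $\delta$ transversally at a point of $S^*$. By the ergodic theorem, nearly identical crossings recur with positive frequency. So there is $\kappa>0$ such that, for large $t$, the arc $\lambda|[0,t]$ contains $N=\lfloor\kappa t\rfloor$ disjoint subarcs of a fixed length making such a crossing. Close up this arc, add $N$ copies of $\delta$, and resolve one of these crossings on each copy. Each resolution saves a fixed length $\varepsilon>0$. Thus
$$\|t\xi+Nh\|\le t+N\|h\|-\varepsilon N+o(t).$$
But the norm is linear on the cone, so the left side equals $t+N\|h\|$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
If $\Bb$ is not a polytope, Proposition \ref{limit} gives a closed curve $\delta\subset S^*$, non-zero in $H_1(S,\RR)$, with trivial holonomy. There are countably many homotopy classes of such curves. It suffices to show that each of them has trivial holonomy only for a null set of edge lengths.

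Up to sign and modulo $2\pi$, the holonomy of $\delta$ is $H=\sum n_x\theta_x$. Here $x$ ranges over the corners of the triangles, $\theta_x$ is the angle at $x$, and $n_x$ is the signed number of times $\delta$ cuts off $x$. The function $H$ is real analytic on the convex open set of admissible lengths, so we only need to see that it is not constant.

Since $[\delta]\ne0$, the curve has non-zero algebraic intersection with some edge. So in some triangle the three integers $n_1,n_2,n_3$ are not all equal. Choose $s\in(0,1)$ such that
$$B=\frac{n_1-n_3}{s}+\frac{n_2-n_3}{1-s}\ne0.$$
Give the sides $13$ and $23$ of this triangle the lengths $(1+t)s$ and $(1+t)(1-s)$, and give every other edge length $1$. As $t\to0^+$, only this triangle degenerates, because the triangulation is simplicial. Its height $y$ is of order $\sqrt t$, while the angles of the other triangles change by $O(t)$. We have $\theta_1\sim y/s$ and $\theta_2\sim y/(1-s)$, so $H=H_0+By+o(y)$ for a constant $H_0$. Hence $H$ is not constant.
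\end{proof}

\end{document}
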